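\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\def\pa{\partial}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\G{\mathcal{G}}
\def\Lie{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Existence of conformal metrics with constant scalar curvature and prescribed boundary mean curvature on manifolds of zero Yamabe constant}
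\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kazdan--Warner problem of prescribing the boundary mean curvature of a conformal metric with constant scalar curvature, on a compact manifold of dimension $n\geq3$ with zero Yamabe constant. For zero or positive scalar curvature, we prove that the necessary sign conditions are sufficient for every function which is flat of order $n-3$ at one of its maximum points. No hypothesis is made on the dimension, the Weyl tensor or the second fundamental form. In particular, this determines all the locally constant mean curvatures that occur. For negative scalar curvature we obtain min-max solutions in every dimension. The main tool is a sum of squares formula for the second variation of the Einstein--Hilbert action at an arbitrary geodesic ball of a space form.

\medskip
\noindent{\bf 2020 MSC:} Primary 53C21, 35J66; Secondary 35B33, 58J32.
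\end{abstract}

\section{Introduction}

Which functions are the curvature of a metric in a given conformal class? On a closed scalar-flat manifold, Kazdan and Warner \cite{KW} observed that a nonzero conformal scalar curvature has to change sign and to have negative integral. Escobar and Schoen \cite{ES} proved the converse in dimensions three and four. They also proved it on locally conformally flat manifolds, for functions which are sufficiently flat at a maximum point. This paper is about the counterpart of this question on manifolds with boundary.

Let $(M,g_0)$ be a smooth compact connected Riemannian manifold of dimension $n\geq 3$ with nonempty boundary. We write $R_g$ for the scalar curvature, $\nu$ for the outward unit normal, and $h_g$ for the average of the principal curvatures of $\pa M$, so that the unit ball has $h=1$. Set
$$p=\frac{n+2}{n-2},\qquad q=\frac{n}{n-2},$$
and
$$E_g[u]=\int_M\Big(\tfrac{4(n-1)}{n-2}|\nabla u|_g^2+R_gu^2\Big)d\mu_g+2(n-1)\int_{\pa M}h_gu^2d\sigma_g .$$
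The Yamabe constant $Y(M,\pa M)$ is the infimum of $E_{g_0}[u]/\|u\|_{L^{p+1}}^2$. We assume throughout that $Y(M,\pa M)=0$. The conformal class then contains a scalar-flat metric with minimal boundary, unique up to scaling (see \cite{E2}), and we take it as background:
$$R_{g_0}=0,\qquad h_{g_0}=0 .$$
Let $\kappa\in\{-1,0,1\}$ and $f\in C^\infty(\pa M)$. The metric $u^{4/(n-2)}g_0$ has scalar curvature $n(n-1)\kappa$ and boundary mean curvature $f$ exactly when $u>0$ solves
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta_{g_0}u=\frac{n(n-2)}{4}\kappa\, u^{p}&\text{in } M,\\[1mm]
\pa_\nu u=\frac{n-2}{2}f\,u^{q}&\text{on }\pa M.
\end{cases}
\end{equation}
We call \eqref{eq:main} \emph{solvable} if it has a smooth positive solution. Testing with $u^{-q}$ gives
\begin{equation}\label{eq:necessary}
\frac{n-2}{2}\int_{\pa M}f\,d\sigma_{g_0}=-\int_M\Big(q\,u^{-q-1}|\nabla u|^2+\frac{n(n-2)}4\kappa\,u^{p-q}\Big)d\mu_{g_0}.
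\end{equation}
Hence $\int_{\pa M}f<0$ is necessary if $\kappa=1$, or if $\kappa=0$ and $f\not\equiv0$. In the second case $f$ must also change sign, because $\int_{\pa M}fu^q=0$.

\begin{problem}
When are these sign conditions sufficient? In particular, do they suffice in every dimension and for every conformal class if $f$ is constant on each boundary component?
\end{problem}

For $\kappa=0$ the problem goes back to Escobar \cite{E3}. He obtained existence in low dimensions, and in higher dimensions under flatness of $f$ combined with hypotheses on the conformal geometry of $(M,g_0)$. For $\kappa=1$ and constant $f$, it is the null case of the problem of Han and Li \cite{HL1,HL2}. That problem has been studied when $Y(M,\pa M)>0$, see \cite{CS,CRS} and the recent compactness theory in \cite{GKMW1,GKMW2}. For nonpositive curvatures in a negative conformal class we refer to \cite{CHS,ST}. For negative scalar curvature, Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{CMR} proved results which show that \eqref{eq:main} with $\kappa=-1$ is solvable in each of the following cases:
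\begin{enumerate}
\item[(a)] $n\geq3$, $\int_{\pa M}f>0$ and $\max f<1$;
\item[(b)] $n=3$, $\int_{\pa M}f<0$, $\max f>1$, and $1$ is a regular value of $f$.
\end{enumerate}

\begin{definition}
We say that $f$ is \emph{flat at a maximum} if there is $x_0\in\pa M$ such that $f(x_0)=\max_{\pa M}f$ and all the derivatives of $f$ of orders $1,\dots,n-3$ vanish at $x_0$.
\end{definition}

Every smooth function has this property when $n=3,4$, and every locally constant function has it in all dimensions. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $Y(M,\pa M)=0$, and let $f$ be flat at a maximum.
\begin{enumerate}
\item[(i)] For $\kappa=1$, problem \eqref{eq:main} is solvable if and only if $\int_{\pa M}f\,d\sigma_{g_0}<0$.
\item[(ii)] For $\kappa=0$ and $f\not\equiv0$, it is solvable if and only if $\int_{\pa M}f\,d\sigma_{g_0}<0$ and $\max f>0$.
\end{enumerate}
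\end{theorem}

\begin{corollary}
Let $n\geq3$ and $Y(M,\pa M)=0$, and let $\Sigma_1,\dots,\Sigma_N$ be the components of $\pa M$. There is a conformal metric with scalar curvature $n(n-1)$ and constant mean curvature $c_i$ on $\Sigma_i$ if and only if $\sum_ic_i|\Sigma_i|_{g_0}<0$. In particular, a single constant $c$ occurs on the whole boundary if and only if $c<0$.
\end{corollary}

For negative scalar curvature we have a version of (b) in all dimensions.

\begin{theorem}\label{thm:negative}
Let $n\geq3$, $Y(M,\pa M)=0$ and $\kappa=-1$. Suppose that $f$ is flat at a maximum, $\int_{\pa M}f\,d\sigma_{g_0}<0$ and $\max f>1$. Then \eqref{eq:main}, with $f+a$ in place of $f$, is solvable for almost every $a$ in a neighborhood of $0\in\R$. If $f$ does not take the value $1$, then \eqref{eq:main} itself is solvable.
\end{theorem}

The solutions come from a mountain pass. Its level has to be pushed below the energy of a geodesic ball $B$ with mean curvature $c=\max f$ in the space form of curvature $\kappa$. Following Escobar and Schoen \cite{ES}, we add a small constant to a bubble of scale $\e$. This gains an amount of order $\e^{(n-1)(n-2)/n}$. In high dimensions the gain is much smaller than the effect of the local geometry, so we need to know the sign of that effect, whatever the order to which the curvature vanishes at $x_0$.

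Let us recall what is known about this sign. At interior points it was determined by Brendle \cite{B}, who corrected the bubble by means of a vector field solving an elliptic system. His method was carried to the boundary by Brendle and Chen \cite{BC}, S. Chen \cite{C} and Almaraz \cite{A}, and by Chen and Sun \cite{CS} to spherical caps with $c>0$. The corollary requires $c<0$, where a boundary term in that method has the wrong sign. In this range Han and Li \cite{HL2} and Chen, Ruan and Sun \cite{CRS} dealt with non-umbilic points, and with points of nonzero Weyl tensor on an umbilic boundary. The corrected quadratic energy is also central in \cite{GKMW1,GKMW2}.

We determine the sign for all geodesic balls of all three space forms at once (Proposition \ref{prop:sign}). We slice $B$ by concentric spheres and split a perturbation into scalar, vector and tensor parts, a device familiar from general relativity \cite{ADM,KI}. The correction of the bubble is then found by integrating first order ordinary differential equations. No positive mass theorem is used.

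\begin{remark}
We do not decide whether flatness can be weakened when $n\geq5$. The last assertion of Theorem \ref{thm:negative} has content only for disconnected boundaries. When $n=3$, the result of \cite{CMR} is stronger in that it allows $f$ to cross the value $1$ and the scalar curvature to vary.
\end{remark}

The paper is arranged as follows. Section \ref{sec:prelim} collects the facts we need on geodesic balls and bubbles. In Section \ref{sec:criterion} we reduce both theorems to a strict energy inequality. The second variation at a ball is computed in Section \ref{sec:second}. In Section \ref{sec:test} we build the test functions and complete the proofs.

\section{Preliminaries}\label{sec:prelim}

We call $(\kappa,c)$ \emph{admissible} if $\kappa=1$ and $c\in\R$, or $\kappa=0$ and $c>0$, or $\kappa=-1$ and $c>1$. For an admissible pair, the function
\begin{equation}\label{eq:bubble}
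W(z)=\Big(\frac{2}{\kappa+|z+c\,\mathbf e_n|^2}\Big)^{\frac{n-2}{2}},\qquad z\in\overline{\R^n_+},
\end{equation}
solves
\begin{equation}\label{eq:half}
-\Delta W=\tfrac{n(n-2)}4\kappa W^p\ \text{ in }\R^n_+,\qquad \pa_\nu W=\tfrac{n-2}2cW^q\ \text{ on }\pa\R^n_+ .
\end{equation}
We use the classification theorems of Li--Zhu \cite{LZ} and Chipot--Shafrir--Fila \cite{CSF}, together with Cherrier's regularity theorem \cite{Ch}, in the following form. A nonzero nonnegative weak solution of \eqref{eq:half} with $\nabla W\in L^2$ and $W\in L^{p+1}$ exists only for admissible pairs, and it equals \eqref{eq:bubble} up to dilations and tangential translations. On the whole of $\R^n$ such a solution exists only for $\kappa=1$, and it defines the round unit sphere \cite{CGS}.

Let $s(r)=\sin r,\ r,\ \sinh r$ for $\kappa=1,0,-1$ respectively, and put $\lambda=s'/s$. Then
\begin{equation}\label{eq:lambda}
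\lambda^2+\kappa=s^{-2}=-\lambda'.
\end{equation}
Define $r_0$ by $\lambda(r_0)=c$. The metric $W^{4/(n-2)}|dz|^2$ is that of the closed geodesic ball
$$B=\{r\leq r_0\},\qquad g_B=dr^2+s(r)^2\gamma,$$
with one boundary point removed. Here $\gamma$ is the metric of the unit sphere $S^{n-1}$, whose volume we denote by $\omega$. For a metric $G$ on $B$ we set
\begin{equation}\label{eq:action}
\F(G)=\int_B\big(R_G-(n-1)(n-2)\kappa\big)d\mu_G+2\int_{\pa B}\big((n-1)h_G-(n-2)c\big)d\sigma_G .
\end{equation}
With $\pi_G$ the second fundamental form, its first variation is (see \cite[Proposition 2.1]{ABL})
\begin{align*}
D\F_G(k)=&-\int_B\big\langle \mathrm{Ric}_G-\tfrac12\big(R_G-(n-1)(n-2)\kappa\big)G,\,k\big\rangle d\mu_G\\
&-\int_{\pa B}\big\langle\pi_G-\big((n-1)h_G-(n-2)c\big)G|_{\pa B},\,k|_{\pa B}\big\rangle d\sigma_G .
\end{align*}
Thus $g_B$ is a critical point among all metrics on $B$. Its energy is
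\begin{equation}\label{eq:S}
S(\kappa,c):=\F(g_B)=2(n-1)\kappa|B|+2c|\pa B|=2(n-2)\omega\int_0^{r_0}s^{n-3}dr,
\end{equation}
where the last equality is checked by differentiating in $r_0$. So $S(\kappa,c)$ is positive, continuous and decreasing in $c$. For $\kappa=1$ it is less than $2(n-1)|S^n|$, the value at $r_0=\pi$.

\begin{lemma}\label{lem:path}
There are $t_1>1$ and a smooth positive function $\Omega_t(x)$ on $[0,t_1]\times B$, with $\Omega_1\equiv1$, such that $\Phi(t)=\F(t^2\Omega_tg_B)$, extended by $\Phi(0)=0$, satisfies
$$\Phi(t)<\Phi(1)=S(\kappa,c)\ \text{ for }t\neq1,\qquad \Phi''(1)<0,\qquad\Phi(t_1)<0 .$$
\end{lemma}

\begin{proof}
For $\kappa\geq0$ take $\Omega_t\equiv1$. Then $\Phi(t)=A_0t^{n-2}-A_1t^{n-1}-A_2t^n$, with $A_0=\frac{4(n-1)}{n-2}\int|\nabla W|^2>0$ and $A_2\geq0$. The polynomial $t^{3-n}\Phi'(t)$ is concave, positive at $0$ and zero at $1$. Hence $1$ is its only positive zero, this zero is simple, and $\Phi\to-\infty$ as $t\to\infty$.

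For $\kappa=-1$, identify $B$ conformally with the Euclidean unit ball and let
$$t^2\Omega_tg_B=\frac{4\vartheta^2|dx|^2}{(1-\vartheta^2|x|^2)^2},\qquad \vartheta=\tanh\frac{tr_0}2 .$$
This is the hyperbolic ball of radius $r=tr_0$. From \eqref{eq:action},
$$\frac{d\Phi}{dr}=2(n-1)(n-2)\omega\,\sinh^{n-3}r\,\cosh r\,(\cosh r-c\sinh r),$$
and the assertions follow because $c>1$.
\end{proof}

\begin{convention}
Integrals over $M$ and $\pa M$ are taken with respect to $g_0$, and $\|\cdot\|$ is the norm of $H^1(M)$. We write $u_\pm=\max\{\pm u,0\}$. Note that $2q=p+1$.
\end{convention}

\section{A criterion for the existence of solutions}\label{sec:criterion}

We work with the functional of Han and Li \cite{HL1}, with one added term that controls the negative part:
$$I_f[u]=E_{g_0}[u]+\int_Mu_-^2-(n-1)(n-2)\kappa\int_Mu_+^{p+1}-2(n-2)\int_{\pa M}fu_+^{q+1}.$$
Testing with $u_-$ shows that its critical points are nonnegative. By \cite{Ch} and the maximum principle, the nonzero ones are smooth positive solutions of \eqref{eq:main}. We record two identities:
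\begin{align}
I_f[u]-\tfrac12I_f'[u]u&=2(n-1)\kappa\int_Mu_+^{p+1}+2\int_{\pa M}fu_+^{q+1},\label{eq:id1}\\
I_f[u]-\tfrac1{q+1}I_f'[u]u&=\frac1{n-1}\Big(E_{g_0}[u]+\int_Mu_-^2\Big)+(n-2)\kappa\int_Mu_+^{p+1}.\label{eq:id2}
\end{align}
The goal of this section is the following statement.

\begin{proposition}\label{prop:criterion}
Suppose that $\int_{\pa M}f<0$ and that $(\kappa,\max f)$ is admissible. Suppose that there is a continuous path $\Gamma:[0,1]\to H^1(M)$ with
\begin{equation}\label{eq:strict}
\Gamma(0)=0,\qquad I_f[\Gamma(1)]<0,\qquad\max_tI_f[\Gamma(t)]<S(\kappa,\max f).
\end{equation}
If $\kappa\geq0$, then \eqref{eq:main} is solvable. If $\kappa=-1$, then the conclusions of Theorem \ref{thm:negative} hold.
\end{proposition}

\begin{lemma}\label{lem:geometry}
If $\int_{\pa M}f<0$, then $I_f[u]\geq C^{-1}\|u\|^{q+1}$ whenever $\|u\|$ is small.
\end{lemma}

\begin{proof}
Let $\varrho=\|u\|$, let $\tau$ be the mean value of $u$, and fix a small $\delta>0$. If $\|\nabla u\|_{L^2}\geq\delta\varrho$, then $I_f[u]\geq\delta^2\varrho^2-C\varrho^{q+1}$. Otherwise $\|u-\tau\|\leq C\delta\varrho$ and $|\tau|\geq C^{-1}\varrho$. In that case, if $\tau<0$, the term $\int u_-^2\geq C^{-1}\varrho^2$ dominates. If $\tau>0$, then
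$$I_f[u]\geq-2(n-2)\tau^{q+1}\int_{\pa M}f-C\delta\varrho^{q+1}-C\varrho^{p+1}.$$
This suffices, since $p>q$.
\end{proof}

The next lemma is a form of Struwe's global compactness theorem \cite{S1}.

\begin{lemma}\label{lem:compact}
Let $(\kappa,\max f)$ be admissible and $a_j\to0$. Let $u_j\rightharpoonup u$ in $H^1(M)$, with $I'_{f+a_j}[u_j]\to0$ and $I_{f+a_j}[u_j]\to\ell$. Then $I_f'[u]=0$, and either $\ell=I_f[u]$ or $\ell\geq I_f[u]+S(\kappa,\max f)$.
\end{lemma}

\begin{proof}
Since $u_j$ is bounded, we may take $a_j=0$. Testing with $(u_j)_-$ gives $\|(u_j)_-\|\to0$, so we may assume $u_j\geq0$. The limit $u$ is a critical point. Put $v_j=u_j-u$. Along a subsequence, $|v_j|^{p+1}d\mu$ and $|v_j|^{q+1}d\sigma$ converge weakly to measures $\mu_1$ on $M$ and $\mu_2$ on $\pa M$. By \eqref{eq:id1} and the Brezis--Lieb lemma,
\begin{equation}\label{eq:defect}
\ell=I_f[u]+2(n-1)\kappa\,\mu_1(M)+2\int_{\pa M}f\,d\mu_2 .
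\end{equation}

In a coordinate chart, multiply $v_j$ by a cut-off function and, if it is a boundary chart, extend it to $\R^n$ by even reflection. We apply G\'erard's profile decomposition \cite{G}. It states that a bounded sequence in $\dot H^1(\R^n)$ has a subsequence which, for every $L$, can be written as
$$\sum_{l\leq L}(\e_j^l)^{\frac{2-n}2}U^l\Big(\frac{y-y_j^l}{\e_j^l}\Big)+r_j^L,\qquad\lim_{L\to\infty}\limsup_{j\to\infty}\|r_j^L\|_{L^{p+1}}=0 .$$
The Dirichlet integrals of the terms add up asymptotically, each $U^l$ is the weak limit of the correspondingly rescaled sequence, and
$$\frac{\e_j^l}{\e_j^{l'}}+\frac{\e_j^{l'}}{\e_j^l}+\frac{|y_j^l-y_j^{l'}|}{\e_j^l}\to\infty\qquad(l\neq l').$$
Our sequence has fixed compact support and tends to $0$ in $L^2$. Hence for nonzero profiles we may assume $\e_j^l\to0$ and $y_j^l\to y^l$. The remainders are also small on the boundary, because
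$$\int_{\pa\R^n_+}|r|^{q+1}\leq(q+1)\|r\|_{L^{p+1}}^q\|\nabla r\|_{L^2}.$$

Let $D^l$ be the limit of the rescaled domains. It is $\R^n$, a half-space, or empty. Approximate the profiles by functions of compact support and use the divergence of the parameters. We find that, on the open set where the cut-off equals $1$,
$$\mu_1=\sum_l\Big(\int_{D^l}|U^l|^{p+1}\Big)\delta_{y^l},\qquad\mu_2=\sum_l\Big(\int_{\pa D^l}|U^l|^{q+1}\Big)\delta_{y^l},$$
the integrals being taken in the constant metric $g_0(y^l)$. For $y^l$ in this set, $U^l|_{D^l}$ is also the weak limit of the rescaled $u_j$. It is therefore a nonnegative finite energy solution of the limiting equation on $\R^n$, or of \eqref{eq:half} with $c=f(y^l)$.

By the classification and \eqref{eq:S}, each profile which is nonzero on $D^l$ contributes to \eqref{eq:defect} either $S(\kappa,f(y^l))$ or, only when $\kappa=1$, the amount $2(n-1)|S^n|$. Both are at least $S(\kappa,\max f)$. Finitely many such open sets cover $M$, and the lemma follows.
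\end{proof}

When $\kappa=-1$, the terms in \eqref{eq:id2} have opposite signs and give no bound. For exact solutions we use instead a linear isoperimetric inequality.

\begin{lemma}\label{lem:bound}
Let $\kappa=-1$ and suppose that $f$ does not take the value $1$. For small $|a|$, the positive critical points of $I_{f+a}$ with $I_{f+a}\leq\ell$ are bounded in $H^1(M)$ by a constant depending only on $g_0$, $f$ and $\ell$.
\end{lemma}

\begin{proof}
We write $f$ for $f+a$. Let $\Sigma_+$ and $\Sigma_-$ be the unions of the boundary components on which $f>1$ and $f<1$. Fix a small $\delta>0$, independent of $a$, such that $f\leq1-2\delta$ on $\Sigma_-$ and $f\geq(1-2\delta)^{-1}+\delta$ on $\Sigma_+$. By \eqref{eq:main},
$$\Delta u^{q+1}=\frac{n(n-1)}2u^{p+q}+\frac{2n(n-1)}{(n-2)^2}u^{q-1}|\nabla u|^2\geq(n-1)|\nabla u^{p+1}| .$$
Consequently
\begin{equation}\label{eq:diff}
\Delta u^{q+1}\geq(1-\delta)(n-1)|\nabla u^{p+1}|+\delta u^{p+q},\qquad\pa_\nu u^{q+1}=(n-1)fu^{p+1}.
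\end{equation}
Let $\rho$ be a smooth function, positive in the interior and equal to $\dist(\cdot,\pa M)$ near $\pa M$, with $|\nabla\rho|\leq1$. Then
\begin{align*}
\int_M\rho\,\Delta u^{q+1}&=\int_{\pa M}u^{q+1}+\int_Mu^{q+1}\Delta\rho,\\
\int_M\rho|\nabla u^{p+1}|&\geq\int_Mu^{p+1}\dv(\rho\nabla\rho)\geq\int_M(1-C\rho)u^{p+1}.
\end{align*}
Multiply \eqref{eq:diff} by $\rho$ and integrate. Since $q+1<p+1<p+q$, Young's inequality gives
\begin{equation}\label{eq:isop}
(1-2\delta)(n-1)\int_Mu^{p+1}\leq\int_{\pa M}u^{q+1}+C .
\end{equation}

Next let $\eta$ be a cut-off function equal to $1$ near $\Sigma_-$ and to $0$ near $\Sigma_+$. Multiply \eqref{eq:diff} by $\eta^N$, use $|\nabla u^{p+1}|\geq-\langle\nabla\rho,\nabla u^{p+1}\rangle$, and integrate by parts:
$$(n-1)\int_{\Sigma_-}(1-\delta-f)u^{p+1}+\delta\int_M\eta^Nu^{p+q}\leq C\int_M\eta^{N-2}(u^{q+1}+u^{p+1}).$$
If $N$ is so large that $(N-2)(p+q)\geq N(p+1)$, Young's inequality shows that $\int_{\Sigma_-}u^{p+1}\leq C$. Together with \eqref{eq:id1} and \eqref{eq:isop}, this yields
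$$\frac\ell2\geq\int_{\pa M}fu^{q+1}-(n-1)\int_Mu^{p+1}\geq\delta\int_{\Sigma_+}u^{q+1}-C .$$
So $\int_{\pa M}u^{q+1}$ and $\int_Mu^{p+1}$ are bounded. Testing \eqref{eq:main} with $u$ then bounds $\int_M|\nabla u|^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:criterion}}]
Let $\ell_a$ be the mountain pass level of $I_{f+a}$ between $0$ and $\Gamma(1)$. By Lemma \ref{lem:geometry}, \eqref{eq:strict} and the continuity of $S$, there are $a_0,\delta>0$ such that for $|a|\leq a_0$ the pair $(\kappa,\max f+a)$ is admissible, $I_{f+a}[\Gamma(1)]<0$, and
\begin{equation}\label{eq:levels}
\delta\leq\ell_a\leq S(\kappa,\max f+a)-\delta .
\end{equation}
Suppose that $I_{f+a}$ has a bounded Palais--Smale sequence at the level $\ell_a$. By Lemma \ref{lem:compact}, a weak limit $u_a$ of this sequence is a critical point with
\begin{equation}\label{eq:alternative}
I_{f+a}[u_a]=\ell_a\qquad\text{or}\qquad I_{f+a}[u_a]\leq-\delta .
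\end{equation}
In both cases $u_a\neq0$.

For $\kappa\geq0$, every Palais--Smale sequence $u_j$ of $I_f$ is bounded. If $\kappa=1$ this follows at once from \eqref{eq:id2}. If $\kappa=0$ and $\|u_j\|\to\infty$, then \eqref{eq:id2} shows that $u_j/\|u_j\|$ converges in $H^1$ to a constant $\tau>0$. Then
$$\|u_j\|^{-q-1}I_f[u_j]\to-2(n-2)\tau^{q+1}\int_{\pa M}f>0,$$
which is impossible. The mountain pass lemma now completes the proof for $\kappa\geq0$.

For $\kappa=-1$ we use Struwe's monotonicity trick \cite{S2}, as was done in \cite{CMR}. We need Jeanjean's version \cite[Theorem 1.1]{J}. It concerns $C^1$ functionals $\mathcal A-\Lambda\mathcal B$, with $\Lambda$ in an interval of positive numbers, $\mathcal B\geq0$ and $\mathcal A$ coercive. If they all have mountain pass geometry between two fixed points, then for almost every $\Lambda$ there is a bounded Palais--Smale sequence at the mountain pass level. We take
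$$\mathcal B[u]=2(n-2)\int_{\pa M}u_+^{q+1},\qquad\mathcal A=I_f+(\max f)\mathcal B,\qquad\Lambda=\max f+a .$$
This gives a solution $u_a$ satisfying \eqref{eq:alternative} for almost every $a\in[-a_0,a_0]$.

Finally, suppose that $f$ omits the value $1$, and choose such values $a_j\to0$. By Lemma \ref{lem:bound} we may assume that $u_{a_j}\rightharpoonup u$ and $I_{f+a_j}[u_{a_j}]\to\ell$. By \eqref{eq:levels} and \eqref{eq:alternative}, $\ell\neq0$ and $\ell<S(\kappa,\max f)$. Lemma \ref{lem:compact} then shows that $u$ is a nonzero critical point of $I_f$.
\end{proof}

\section{Construction of the test functions}

In this section $(\kappa,c)$ is an arbitrary admissible pair, $S=S(\kappa,c)$ and $m=n-1$. Symmetric $2$-tensors on $B$ are measured with $g_B$.

\subsection{The second variation at a geodesic ball}\label{sec:second}

Let $G$ be a smooth metric on $B$. Denote by $R_r$, $A$ and $\nu$ the intrinsic scalar curvature, the shape operator and the unit normal of the spheres $\{r=\mathrm{const}\}$ with respect to $G$. The Gauss and Riccati equations give
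\begin{equation}\label{eq:slice}
R_G=R_r+(\tr A)^2-|A|^2-2\dv_G\big((\tr A)\nu-\nabla_\nu\nu\big).
\end{equation}
Define $\Q(k)=\frac12\frac{d^2}{dt^2}\big|_{t=0}\F(g_B+tk)$, and write $\Q(\cdot,\cdot)$ for the associated bilinear form. Since $g_B$ is critical, $\Q(k)$ may be computed along any curve of metrics with velocity $k$. By diffeomorphism invariance,
\begin{equation}\label{eq:gauge}
\Q(\Lie_Vg_B,\cdot)=0\quad\text{for every smooth vector field $V$ tangent to }\pa B .
\end{equation}

\begin{lemma}\label{lem:taylor}
The form $\Q$ is bounded on $H^1$. If $k$ is smooth and $C_0^{-1}g_B\leq g_B+k\leq C_0g_B$, then
\begin{equation}\label{eq:taylor}
|\F(g_B+k)-S-\Q(k)|\leq C(C_0)\int_B|k|\big(|k|^2+|\nabla k|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(r)$ vanish near the center and equal $1$ near $\pa B$. By \eqref{eq:slice},
$$\int_B\eta R_G\,d\mu_G+2\int_{\pa B}\tr A\,d\sigma_G=\int_B\Big[\eta\big(R_r+(\tr A)^2-|A|^2\big)+2\nu(\eta)\tr A\Big]d\mu_G .$$
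Second derivatives of $G$ now occur only in $\eta R_r$, where they are tangential, and in $(1-\eta)R_G$, which vanishes near $\pa B$. They occur linearly, so they can be removed by integration by parts without boundary terms. The area of $\pa B$ is a first order interior integral by the divergence theorem. Hence each of
\begin{equation}\label{eq:three}
\int_BR_G\,d\mu_G+2(n-1)\int_{\pa B}h_G\,d\sigma_G,\qquad|B|_G,\qquad|\pa B|_G
\end{equation}
has the form $\int_BP(x,k,\nabla k)$ for $G=g_B+k$, where $P$ is smooth and is a polynomial of degree at most two in $\nabla k$. Taylor's formula and the criticality of $g_B$ give the result.
\end{proof}

Consider tensors of the form
\begin{equation}\label{eq:form}
k=2\alpha\,dr^2+s^2\big(X^\flat\otimes dr+dr\otimes X^\flat\big)+s^2(2w\gamma+\theta).
\end{equation}
Here, for each $r$, $\alpha$ and $w$ are functions on $(S^m,\gamma)$, $X$ is a vector field, and $\theta$ is trace-free and divergence-free. Write $X=X_0+\nabla b$ with $\dv X_0=0$. Expand $\alpha,w,b$ in an orthonormal basis of spherical harmonics $Y$, with $-\Delta_\gamma Y=\mu Y$. When $Y$ is fixed, we use the same letters for the coefficients $\alpha(r),w(r),b(r)$ and call $(\alpha,w,b)$ a \emph{scalar mode}.

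\begin{lemma}\label{lem:modes}
Let $k$ be a smooth tensor of the form \eqref{eq:form} which vanishes near the center. Then
\begin{equation}\label{eq:Qsum}
\Q(k)=\sum_Y\Q_\mu(\alpha,w,b)-\frac14\int_0^{r_0}\!\!\int_{S^m}s^m\Big(|\Lie_{X_0}\gamma|^2+|\theta'|^2+\frac{|\nabla\theta|^2+2|\theta|^2}{s^2}\Big),
\end{equation}
where the norms are those of $\gamma$ and, with $Z=w'-\lambda\alpha$,
\begin{equation}\label{eq:Qmu}
\Q_\mu=(m-1)\int_0^{r_0}s^m\Big\{\mu(b+Z)^2+(\mu-m)\Big(\frac{2\alpha w+(m-2)w^2}{s^2}-Z^2\Big)\Big\}dr .
\end{equation}
\end{lemma}

\begin{proof}
We expand $\F$ to second order at the metric
$$G=e^{2\alpha}dr^2+s^2e^{2w}\hat\gamma_{ab}(dx^a+X^adr)(dx^b+X^bdr),\qquad\hat\gamma=\gamma e^\theta .$$
The metrics $\hat\gamma$ and $\gamma$ have the same volume form. By \eqref{eq:slice},
\begin{align*}
\F(G)={}&\int_0^{r_0}\!\!\int_{S^m}s^me^{\alpha+mw}\Big(R_r-m(m-1)\kappa+\frac{m-1}m(\tr A)^2-|\mathring A|^2\Big)\\
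&-2(m-1)c\,s(r_0)^m\int_{S^m}e^{mw(r_0)},
\end{align*}
where
\begin{align*}
R_r&=s^{-2}e^{-2w}\big(R_{\hat\gamma}-2(m-1)\Delta_{\hat\gamma}w-(m-1)(m-2)|\nabla w|^2_{\hat\gamma}\big),\\
\tr A&=e^{-\alpha}\big(m\lambda+mw'-mX(w)-\dv X\big),\\
\mathring A&=\tfrac12(\theta'-\Lie_{X_0}\gamma)-\mathring\nabla^2b+\text{terms of higher order}.
\end{align*}
The linearization of $R_{\hat\gamma}$ vanishes pointwise. The quadratic part of $\int R_{\hat\gamma}$ is $-\frac14\int(|\nabla\theta|^2+2|\theta|^2)$, see \cite[Chapter 4.G]{Besse}. The tensors $\theta'$, $\Lie_{X_0}\gamma$ and $\mathring\nabla^2b$ are mutually orthogonal in $L^2(S^m)$, and $\int X_0(w)=\int\Delta_{\hat\gamma}w=0$. This gives the splitting \eqref{eq:Qsum}.

Now fix a scalar mode, and recall that $\int|\mathring\nabla^2Y|^2=\frac{m-1}m\mu(\mu-m)$. After integration over $S^m$ and division by $(m-1)s^m$, the terms $R_r-m(m-1)\kappa$ contribute
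$$s^{-2}\Big[\frac m2\big(\alpha+(m-2)w\big)^2+2\mu\alpha w+(m-2)\mu w^2\Big]-\frac m2\kappa(\alpha+mw)^2,$$
and the terms containing $A$ contribute
$$\frac m2\lambda^2(mw-\alpha)^2+2m\lambda(mw-\alpha)w'+m(w')^2+2\mu bZ+\mu b^2 .$$
By \eqref{eq:lambda}, their sum equals
$$mZ^2+2\mu bZ+\mu b^2+(\mu-m)\frac{2\alpha w+(m-2)w^2}{s^2}+m^2s^{-m}\big(s^m\lambda w^2\big)'.$$
Since $\lambda(r_0)=c$, the last term cancels the quadratic part of the boundary integral. What remains is \eqref{eq:Qmu}.
\end{proof}

The conformal direction $2\phi g_B$ corresponds to $\alpha=w=\phi$, $X=0$, $\theta=0$. Since $n\geq3$, functions vanishing near the center are dense in $H^1(B)$. So Lemma \ref{lem:modes} gives, for all $\phi\in H^1(B)$,
\begin{align}
\frac{\Q(2\phi g_B)}{m(m-1)}&=\sum_Y\int_0^{r_0}s^m\Big((\phi'-\lambda\phi)^2+\frac{\mu-m}{s^2}\phi^2\Big)dr\notag\\
&=\int_B\big(|\nabla\phi|^2-n\kappa\phi^2\big)-c\int_{\pa B}\phi^2 .\label{eq:conf}
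\end{align}
This form is nonnegative on functions with zero mean on every sphere. Its kernel contains no nonzero radial function. Indeed, the regular radial solutions of $\Delta\phi+n\kappa\phi=0$ are the multiples of $s'$, and $s''-\lambda s'=-1/s\neq0$. Hence the kernel is spanned by the functions $sY$ with $\mu=m$. For these functions, \eqref{eq:Qmu} gives $\Q(sYg_B,k)=0$ for all $k$ of the form \eqref{eq:form}.

The same then holds for every $k\in H^1$, by the following reduction. Smooth $SO(n)$-finite tensors vanishing near the center are dense in $H^1$. For such a tensor, decompose the tangential part on each sphere as $s^2(2w\gamma+\Lie_V\gamma+\theta)$, with $V$ tangent to the sphere and $\theta$ trace-free and divergence-free. Subtracting $\Lie_Vg_B$, which is harmless by \eqref{eq:gauge}, brings the tensor to the form \eqref{eq:form} with finitely many modes.

By the Fredholm alternative for \eqref{eq:conf}, there is thus a bounded linear map $k\mapsto\phi_k$, from $H^1$ tensors to $H^1$ functions, such that
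\begin{equation}\label{eq:orth}
\Q(k+\phi_kg_B,\phi g_B)=0\qquad\text{for all }\phi\in H^1(B).
\end{equation}
We set $\Q_0(k)=\Q(k+\phi_kg_B)$. This is a bounded quadratic form on $H^1$. It is unchanged when a tensor $\phi g_B$, or a tensor as in \eqref{eq:gauge}, is added to $k$. Define
$$\G=\{\Lie_Vg_B+\phi g_B:\ V\in H^1,\ V\text{ tangent to }\pa B,\ \phi\in L^2\}.$$
For $n\geq 3$, the trace-free Korn inequality \cite{D} bounds $\|V\|_{H^1}$ by a constant times the sum of the $L^2$ norms of $V$ and of the trace-free part of $\Lie_Vg_B$. With Rellich's theorem, it shows that $\G$ is closed in $L^2$.

\begin{proposition}\label{prop:sign}
For every admissible pair there is $C>0$ such that
$$\Q_0(k)\leq-C^{-1}\dist_{L^2}(k,\G)^2\qquad\text{for all }k\in H^1 .$$
\end{proposition}

\begin{proof}
Both sides are continuous on $H^1$. By the reduction above, we may assume that $k$ has the form \eqref{eq:form}, has finitely many modes, and vanishes near the center. We shall use that the vector field $\xi(r)Y\pa_r$ is tangent to $\pa B$ if $\xi(r_0)=0$, and that the Lie derivative of $g_B$ along it is the scalar mode
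\begin{equation}\label{eq:radial}
(\xi',\ \lambda\xi,\ s^{-2}\xi).
\end{equation}

\emph{Step 1: the radial mode.} For $\mu=0$ take $\xi=s\int_{r_0}^r(\alpha-w)s^{-1}$. Near the center $\xi$ is a multiple of $s$, so $\xi\pa_r$ is smooth. Since $\alpha-\xi'=w-\lambda\xi$, the radial mode is the sum of a tensor as in \eqref{eq:gauge} and a conformal one. We may therefore discard it.

Let $\phi\in H^1$ have zero spherical means, and put $k'=k+2\phi g_B$. Then $k'$ is $\Q$-orthogonal to the radial conformal directions. By \eqref{eq:orth}, the radial part of $\phi_{k'}$ lies in the kernel of \eqref{eq:conf}, so it vanishes. Therefore
\begin{equation}\label{eq:upper}
\Q_0(k)=\Q_0(k')=\Q(k')-\Q(\phi_{k'}g_B)\leq\Q(k+2\phi g_B).
\end{equation}

\emph{Step 2: choice of $\phi$.} For each mode with $\mu\geq m$, let
$$\phi=s\Big(C_Y-\int_0^r\frac{b+Z}s\Big),$$
and replace $(\alpha,w)$ by $(\alpha+\phi,w+\phi)$. This adds $\phi'-\lambda\phi$ to $Z$, so now
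$$b+Z=0 .$$
Near the center $\alpha=w=C_Ys$ and $b=0$. Formula \eqref{eq:Qmu} remains valid, as one sees by cutting off near $r=0$.

Put $e=0$ if $\mu=m$, and $e=m/2$ if $\mu>m$. Since $\int_0^{r_0}s^{e+1}>0$, we can choose $C_Y$ so that
$$\xi(r)=s^{-e}\int_0^rs^e(\alpha+ew)$$
vanishes at $r_0$. We have $\xi=O(r^2)$ and $\xi'=O(r)$, so the mode \eqref{eq:radial} belongs to $\G$. Subtracting it from $(\alpha,w,b)$ leaves
\begin{equation}\label{eq:rest}
(-e\bar w,\ \bar w,\ \bar b),\qquad\bar w=w-\lambda\xi,\qquad\bar b=-Z-s^{-2}\xi .
\end{equation}

\emph{Step 3: $\mu=m$.} Here $\Q_\mu=0$. Moreover $\xi'=\alpha$, which gives $\bar b=-\bar w'$. As $\nabla^2Y=-Y\gamma$, the mode \eqref{eq:rest} is the Lie derivative of $g_B$ along $-\bar w\nabla^\gamma Y$. So the whole mode lies in $\G$.

\emph{Step 4: $\mu>m$.} Expanding and using $\lambda'=-s^{-2}$, we obtain the pointwise identity
\begin{align*}
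&s^{m-2}\big(2\alpha w+(m-2)w^2\big)-s^mZ^2\\
&\qquad=s^{m-2}\big(2(\alpha-\xi')\bar w+(m-2)\bar w^2\big)-s^m\bar b^2+\big(s^{m-2}(2\xi w-\lambda\xi^2)\big)'.
\end{align*}
The last term integrates to zero, and $\alpha-\xi'=-\frac m2\bar w$. Hence
\begin{equation}\label{eq:squares}
\Q_\mu=-(m-1)(\mu-m)\int_0^{r_0}\big(s^m\bar b^2+2s^{m-2}\bar w^2\big)dr .
\end{equation}
The squared $L^2$ norm of \eqref{eq:rest} is at most $C\int s^m(\bar w^2+\mu s^2\bar b^2)dr$. Since $\mu\geq2(m+1)$, this is at most $-C\Q_\mu$, with $C$ independent of $\mu$.

\emph{Step 5: vector and tensor parts.} Let $X_1(r)$ be the $L^2$ projection of $X_0(r)$ onto the Killing fields of $S^m$. The part of $k$ due to $X_1$ is the Lie derivative of $g_B$ along $\int_0^rX_1$, so it lies in $\G$. By Korn's inequality on $S^m$, the integral in \eqref{eq:Qsum} controls the squared $L^2$ norms of the parts due to $X_0-X_1$ and to $\theta$.

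The remainders found in Steps 4 and 5 are mutually orthogonal in $L^2$, and their sum differs from $k$ by an element of $\G$. The proposition follows from \eqref{eq:Qsum} and \eqref{eq:upper}.
\end{proof}

\subsection{Energy estimates}\label{sec:test}

Fix $x_0\in\pa M$. Consider boundary charts $y\in\overline{\R^n_+}$ centered at $x_0$, and smooth positive functions $\zeta$, for which
\begin{equation}\label{eq:chart}
\zeta^{\frac4{n-2}}g_0=(\delta_{ij}+T_{ij}(y))\,dy^idy^j,\qquad T=O(|y|^d).
\end{equation}
This is always possible with $d=1$. Let $d$ be the largest integer not exceeding $\lceil(n-2)/2\rceil$ for which it is possible, and fix a corresponding chart. After a dilation we may assume $\zeta(x_0)=1$. Let $T^{(d)}$ be the homogeneous Taylor polynomial of $T$ of degree $d$. In the coordinates $z$ of \eqref{eq:bubble} it defines a tensor on $B$,
$$\bar T=W^{\frac4{n-2}}T^{(d)}_{ij}(z)\,dz^idz^j .$$

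\begin{lemma}\label{lem:nontrivial}
If $2d<n-2$, then $\bar T\notin\G$.
\end{lemma}

\begin{proof}
Otherwise $\pa_iV_j+\pa_jV_i=T^{(d)}_{ij}-\phi\,\delta_{ij}$ on $\R^n_+$, for some $V\in H^1_{\rm loc}(\overline{\R^n_+})$ with $V_n=0$ on the boundary and some $\phi\in L^2_{\rm loc}$. The linearized Schouten tensor of the left hand side vanishes. So $\pa^2\phi$ is a linear expression in $\pa^2T^{(d)}$, and $\phi$ is a polynomial. The second derivatives of $V$ are combinations of first derivatives of $\pa_iV_j+\pa_jV_i$, so $V$ is a polynomial too.

Taking homogeneous parts, we may assume that $V$ and $\phi$ have degrees $d+1$ and $d$. The map $y\mapsto y-V(y)$ is a local diffeomorphism of the closed half-space. Pulling back \eqref{eq:chart} by it and multiplying by $1-\phi$ gives $\delta_{ij}+O(|y|^{d+1})$. This contradicts the choice of $d$.
\end{proof}

With $\Omega_t$, $\Phi$ and $t_1$ as in Lemma \ref{lem:path}, put $W_t=(t^2\Omega_t)^{(n-2)/4}W$.

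\begin{proposition}\label{prop:test}
For small $\e>0$ there is a continuous path $t\mapsto U_{\e,t}\in H^1(M)$, $t\in[0,t_1]$, of nonnegative functions supported in the chart. It starts at $U_{\e,0}=0$, is bounded in $H^1$ independently of $\e$, and has the following properties uniformly in $t$ as $\e\to0$:
\begin{enumerate}
\item[(i)] $\e^{\frac{n-2}2}U_{\e,t}(\e z)$ is at most $CW(z)$ and converges to $W_t(z)$ locally uniformly;
\item[(ii)] $I_c[U_{\e,t}]\to\Phi(t)$;
\item[(iii)] $I_c[U_{\e,t}]\leq S+C\e^{n-2}|\log\e|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho$ so small that $|T|\leq\frac12$ for $|y|\leq2\rho$. Let $\chi$ be a cut-off function equal to $1$ for $|y|\leq\rho$ and to $0$ for $|y|\geq2\rho$. Define a smooth tensor on $B$ by
$$T_\e=W^{\frac4{n-2}}(\chi T)_{ij}(\e z)\,dz^idz^j .$$
For any tensor $k=W^{4/(n-2)}k_{ij}dz^idz^j$ we have
$$\|k\|_{H^1(B)}^2\leq C\int_{\R^n_+}(1+|z|)^{4-2n}\sum_{i,j}\big(|\pa k_{ij}|^2+(1+|z|)^{-2}|k_{ij}|^2\big)dz .$$
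From \eqref{eq:chart} and dominated convergence we get
\begin{equation}\label{eq:Teps}
\begin{aligned}
&\e^{-d}T_\e\to\bar T\ \text{ in }H^1(B)&&\text{if }2d<n-2,\\
&\|T_\e\|_{H^1(B)}^2\leq C\e^{n-2}|\log\e|&&\text{if }2d\geq n-2 .
\end{aligned}
\end{equation}

Let $\psi=\pa_t(t^2\Omega_t)|_{t=1}$, so that $\Q(\psi g_B)=\frac12\Phi''(1)<0$. If $2d<n-2$, then $\Q_0(\bar T)<0$ by Proposition \ref{prop:sign} and Lemma \ref{lem:nontrivial}. In view of \eqref{eq:orth}, we can then choose $\varphi\in C^\infty(B)$ so close to $\phi_{\bar T}$ in $H^1$ that
\begin{equation}\label{eq:plane}
\Q\big(\sigma_1\psi g_B+\sigma_2(\bar T+\varphi g_B)\big)\leq-C^{-1}(\sigma_1^2+\sigma_2^2)\qquad\text{for all }\sigma_1,\sigma_2\in\R .
\end{equation}
If $2d\geq n-2$, we take $\varphi=0$. In both cases set
$$G_{\e,t}=t^2\Omega_t(1+\e^d\varphi)(g_B+T_\e).$$
In the coordinates $y=\e z$ this metric equals $\tilde U^{4/(n-2)}(\delta_{ij}+\chi T_{ij})dy^idy^j$, where
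$$\tilde U(y)=\e^{\frac{2-n}2}\big[(1+\e^d\varphi)^{\frac{n-2}4}W_t\big](y/\e),\qquad\tilde U+(\e+|y|)|\nabla\tilde U|\leq\frac{C\e^{\frac{n-2}2}}{(\e+|y|)^{n-2}} .$$
Our test function is
$$U_{\e,t}(y)=\zeta(y)\chi(2y)\tilde U(y).$$
Property (i) and the $H^1$ bound are clear. By conformal covariance, $\F(G_{\e,t})$ is the value at $\tilde U$ of the functional $I_c$ formed on $\R^n_+$ with the metric $\delta+\chi T$. The decay of $\tilde U$ shows that there is no flux at infinity, and that the region $|y|\geq\rho/2$ contributes $O(\e^{n-2})$. Hence
\begin{equation}\label{eq:transfer}
I_c[U_{\e,t}]=\F(G_{\e,t})+O(\e^{n-2}).
\end{equation}

The quantities \eqref{eq:three} are homogeneous under scaling. By the proof of Lemma \ref{lem:taylor}, they are continuous under $H^1$ convergence of uniformly equivalent metrics. As $T_\e\to0$ in $H^1$, it follows that $\F(G_{\e,t})\to\Phi(t)$ uniformly. This proves (ii).

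To prove (iii), let $t=1+\sigma$ be a maximum point of $t\mapsto\F(G_{\e,t})$. By Lemma \ref{lem:path}, $\sigma\to0$ as $\e\to0$. The tensors $k_\e=G_{\e,1+\sigma}-g_B$ tend to $0$ almost everywhere, and \eqref{eq:taylor} applies to them with a uniform constant.

Suppose first that $2d<n-2$, and put $\varsigma=|\sigma|+\e^d$. By \eqref{eq:Teps},
$$k_\e=\sigma\psi g_B+\e^d(\bar T+\varphi g_B)+o(\varsigma)\qquad\text{in }H^1 .$$
Thus $k_\e/\varsigma$ is precompact in $H^1$ as $\e\to0$, and the functions $\varsigma^{-2}(|k_\e|^2+|\nabla k_\e|^2)$ are equi-integrable. The right hand side of \eqref{eq:taylor} is therefore $o(\varsigma^2)$. By \eqref{eq:plane}, $\F(G_{\e,1+\sigma})\leq S$ for small $\e$.

Suppose now that $2d\geq n-2$. Then $k_\e$ is the sum of $\sigma\psi g_B$, a tensor which is $O(\sigma^2)$ in $C^1$, and the product of $T_\e$ with a function bounded in $C^1$. By \eqref{eq:taylor} and Young's inequality,
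$$\F(G_{\e,1+\sigma})\leq S+\tfrac12\sigma^2\Q(\psi g_B)+C\|T_\e\|_{H^1}^2\leq S+C\e^{n-2}|\log\e| .$$
In both cases (iii) follows from \eqref{eq:transfer}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:negative}}]
Necessity in Theorem \ref{thm:main} was shown after \eqref{eq:necessary}. In all the remaining assertions, $\int_{\pa M}f<0$ and the pair $(\kappa,c)$ with $c=\max f$ is admissible. By Proposition \ref{prop:criterion}, it suffices to find a path satisfying \eqref{eq:strict}.

Let $x_0$ be a maximum point at which $f$ is flat, so that $|f-c|\leq C|y|^{n-2}$. Take $U=U_{\e,t}$ from Proposition \ref{prop:test}. By (i),
$$\int_{\pa M}|f-c|U^{q+1}\leq C\e^{n-2}\int_{\R^{n-1}}|z|^{n-2}(1+|z|)^{2-2n}dz\leq C\e^{n-2}.$$
Hence (ii) and (iii) remain true with $I_f$ in place of $I_c$. Also by (i) and dominated convergence,
$$\e^{\frac{2-n}2}\Big[n\kappa\int_MU^p+2\int_{\pa M}fU^q\Big]\to P(t):=n\kappa\int_{\R^n_+}W_t^p+2c\int_{\pa\R^n_+}W_t^q$$
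uniformly in $t$, and both $\int_MU^p$ and $\int_{\pa M}U^q$ are $O(\e^{(n-2)/2})$. The two terms of $P$ may have opposite signs. However, \eqref{eq:half} and the divergence theorem give
$$P(1)=-\frac4{n-2}\lim_{r\to\infty}\int_{\{|z|=r\}\cap\R^n_+}\pa_rW>0 .$$
So there are $\eta,P_0>0$ such that $P(t)\geq P_0$ for $|t-1|\leq\eta$.

Let $\tau\in(0,1)$ be a constant. Since $R_{g_0}=h_{g_0}=0$, we have $E_{g_0}[U+\tau]=E_{g_0}[U]$. For $r\in\{p,q\}$ and every $\delta>0$,
$$\big|(U+\tau)^{r+1}-U^{r+1}-(r+1)\tau U^r\big|\leq\delta\tau U^r+C_\delta\tau^{r+1}.$$
Fixing $\delta$ small, we obtain for $|t-1|\leq\eta$ and small $\e$
$$I_f[U_{\e,t}+\tau]\leq S+C\e^{n-2}|\log\e|-P_0\,\tau\e^{\frac{n-2}2}+C_1\tau^{q+1}.$$
Choose $\tau=\tau(\e)$ by $C_1\tau^q=\frac12P_0\e^{(n-2)/2}$. Then $\tau\to0$, and for small $\e$
$$I_f[U_{\e,t}+\tau]\leq S+C\e^{n-2}|\log\e|-C^{-1}\e^{\frac{(n-1)(n-2)}n}<S\qquad(|t-1|\leq\eta).$$
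Since $\tau\to0$ and $U_{\e,t}$ is bounded in $H^1$, we also have $I_f[U_{\e,t}+\tau]\to\Phi(t)$ uniformly. By Lemma \ref{lem:path}, for small $\e$ this energy is less than $S$ when $|t-1|\geq\eta$, and it is negative at $t=t_1$. Finally, $I_f=O(\tau^{q+1})$ on the constants between $0$ and $\tau$.

The path which runs through these constants and then follows $t\mapsto U_{\e,t}+\tau$ therefore satisfies \eqref{eq:strict}.
\end{proof}

\end{document}
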